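\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,dsfont}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\1{\mathds{1}}
\def\eps{\varepsilon}
\def\bx{\bm\xi}
\def\Nor{\bm{\mathcal N}}

\title{An exact criterion for the quenched central limit theorem in multi-player leagues with ergodic strengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borga and Cavalli proved a quenched central limit theorem for the number of wins of a team in a league where i.i.d.\ initial strengths are modulated by stationary processes with summable strong mixing coefficients $\alpha_n$. We give a necessary and sufficient condition for this theorem, valid for every stationary ergodic modulation: the averaged central limit theorem must hold, and a deterministic series must converge. The same criterion applies to sums $\sum_j g(\bx_j,\bm s_j)$ conditioned on an i.i.d.\ sequence $(\bm s_j)$.

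As a consequence, the quenched and averaged theorems are equivalent when $\alpha_n=o((\log\log n)^{-1/2})$, and this rate is optimal. If one centers at the median instead of the mean, strong mixing with no rate suffices. We also show that the law of large numbers conjectured by Borga and Cavalli for the whole ranking holds when $\alpha_n=o(1/n)$ and can fail when $\alpha_n=O(1/n)$.
\end{abstract}

\section{Introduction}

A round-robin competition between teams of random strengths is a process in a random environment. The strengths are drawn once, and one would like to describe the scores for almost every draw. For strengths that are constant in time, Chetrite, Diel and Lerasle \cite{CDL17} studied which teams can win. Borga and Cavalli \cite{BC22} let the strengths vary from day to day. They proved a quenched law of large numbers and, under a summable mixing rate, a quenched central limit theorem (CLT) for the score of a given team. In this paper we determine exactly when that CLT holds.

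\subsection{The model}

\textbf{Notation.} As in \cite{BC22}, random quantities are in bold, $[n]=\{1,\dots,n\}$ and $\R_+=[0,\infty)$. Gaussian laws may have variance zero. Results of \cite{BC22} are numbered as in the arXiv version.

\medskip\noindent
\textbf{The model.} There are $2n$ teams $T_0,\dots,T_{2n-1}$. During $2n-1$ days each team plays one match a day and meets each other team once. The initial strength of $T_0$ is a fixed $s\in\R_+$. The other initial strengths $\bm s_1,\bm s_2,\dots$ are i.i.d.\ with law $\mu$ on $\R_+$, and form the \emph{environment} $\bm s$. On day $j$ the strength of $T_i$ is its initial strength times $\bx^i_j$. Here the $\bx^i$ are independent copies, independent of $\bm s$, of an $\R_+$-valued process $\bx=(\bx_j)_{j\in\N}$ with marginal law $\nu$.

Given all the strengths, the matches are independent, and strength $x$ beats strength $y$ with probability $f(x,y)$. The function $f$ is measurable, non-decreasing in $x$, and satisfies $f(x,y)+f(y,x)=1$. We label the teams so that $T_0$ meets $T_j$ on day $j$. We write $\bm W_n(s)$ for the number of wins of $T_0$, and $\P_{\vec s}$ for the law of the league given $\bm s=\vec s$.

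\subsection{Goal of the paper}

We say that $\bm W_n(s)$ satisfies the \emph{quenched CLT} with variance $\gamma^2$ if, for $\mu^\N$-almost every $\vec s$,
\[
\frac{\bm W_n(s)-\E_{\vec s}[\bm W_n(s)]}{\sqrt{2n}}\xrightarrow{d}\Nor(0,\gamma^2)\qquad\text{under }\P_{\vec s}.
\]
If this holds with a $\P_{\vec s}$-median in place of the mean, we speak of the \emph{quenched median CLT}. The latter is equivalent to convergence with some centering depending on $n$ and $\vec s$. By Kolmogorov's zero-one law, in each version the set of environments with a Gaussian limit has measure $0$ or $1$, and the variance does not depend on $\vec s$. Our goal is to characterize both properties.

\subsection{Our assumptions}

Our standing assumption is that \emph{$\bx$ is strictly stationary and ergodic}. (See Remark~\ref{rem:pairs} for the weaker form of stationarity used in \cite{BC22}.) We formulate the conditions in our criterion for a process $\bx$ with values in any measurable space and any $g\in L^1(\nu\otimes\mu)$.

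Let $\bm V,\bm V'\sim\nu$ and $\bm U\sim\mu$ be independent. Consider the Hoeffding decomposition
\[
\tilde g(x,y)=g(x,y)-\E[g(\bm V,y)],\qquad h(x)=\E[\tilde g(x,\bm U)],\qquad r(x,y)=\tilde g(x,y)-h(x).
\]
The function $r$ is centered in each variable. Put $\tau^2=\E[r(\bm V,\bm U)^2]\in[0,\infty]$ and
\[
\bm S_n(\vec s)=\sum_{j=1}^n\tilde g(\bx_j,s_j)=\bm H_n+\bm R_n(\vec s),\qquad
\bm H_n=\sum_{j=1}^nh(\bx_j),\qquad \bm R_n(\vec s)=\sum_{j=1}^nr(\bx_j,s_j).
\]
The first two conditions concern an ordinary stationary sum.
\begin{itemize}
\item[(H)] $\bm H_n/\sqrt n\xrightarrow{d}\Nor(0,\kappa^2)$ for some $\kappa\ge0$.
\item[(H$^\circ$)] $(\bm H_n-\operatorname{med}\bm H_n)/\sqrt n\xrightarrow{d}\Nor(0,\kappa^2)$ for some $\kappa\geq0$.
\end{itemize}
For a tuple $v=(v_1,\dots,v_n)$ of measurable functions $v_j:\R_+\to[-1,1]$, set
\[
\|v\|^2=\sum_{j=1}^n\int v_j^2\,d\mu,\qquad \bm D_n(v)=\sum_{j=1}^n\int r(\bx_j,y)v_j(y)\,d\mu(y),
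\]
and define, with $\inf\emptyset=\infty$,
\[
I_n(\eps)=\inf\Big\{\|v\|^2:\ \P\big(|\bm D_n(v)|>\eps\sqrt n\big)>\eps\Big\}.
\]
Define $I_n^\circ(\eps)$ in the same way, replacing $\bm D_n(v)$ by the difference of two independent copies of it. The other two conditions are:
\begin{itemize}
\item[(I)] $\sum_{k}\exp(-I_{2^k}(\eps))<\infty$ for every $\eps\in(0,1)$.
\item[(I$^\circ$)] $\sum_{k}\exp(-I^\circ_{2^k}(\eps))<\infty$ for every $\eps\in(0,1)$.
\end{itemize}
To interpret them, take centered $v_j$ and change the law of $\bm s_j$ to $(1+v_j)\mu$. This costs an entropy of order $\|v\|^2$ and adds the drift $\bm D_n(v)$ to $\bm S_n$. Thus $I_n(\eps)$ is the price of the cheapest bias in the environment that is visible at the scale of the CLT.

We shall also use the mixing coefficients
\[
\alpha_n=\sup|\P(A\cap B)-\P(A)\P(B)|,
\]
where the supremum is over $k\in\N$, $A\in\sigma(\bx_j,j\le k)$ and $B\in\sigma(\bx_j,j\ge k+n)$. The two-point coefficient $\bar\alpha_n\le\alpha_n$ is the same supremum over $A\in\sigma(\bx_1)$ and $B\in\sigma(\bx_{1+n})$.

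\subsection{Main results}

\subsubsection{Results for multi-player leagues}

For the league, the conditions above refer to $g=F_s$, where $F_s(x,y)=\E[f(sx,y\bm V')]$. Let
\[
\ell(s)=\E[F_s(\bm V,\bm U)],\qquad \sigma(s)^2=\ell(s)-\E[F_s(\bm V,\bm U)^2].
\]

\begin{thm}[Exact criterion]\label{thm:league}
Fix $s\in\R_+$.
\begin{itemize}
\item[(a)] $\bm W_n(s)$ satisfies the quenched CLT if and only if \textup{(H)} and \textup{(I)} hold.
\item[(b)] $\bm W_n(s)$ satisfies the quenched median CLT if and only if \textup{(H$^\circ$)} and \textup{(I$^\circ$)} hold.
\end{itemize}
In both cases the limiting variance is $\sigma(s)^2+\tau^2+\kappa^2$.
\end{thm}

The series conditions turn out to be very weak.

\begin{thm}[Optimal mixing assumptions]\label{thm:mix}
\leavevmode
\begin{itemize}
\item[(a)] If $\alpha_n\to0$, at any speed, then \textup{(I$^\circ$)} holds. Hence the quenched median CLT is equivalent to \textup{(H$^\circ$)}.
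\item[(b)] If
\[
\alpha_n=o\Big(\frac1{\sqrt{\log\log n}}\Big)\qquad\text{or}\qquad\frac1n\sum_{m=1}^n\bar\alpha_m=o\Big(\frac1{\log\log n}\Big),
\]
then \textup{(I)} holds. Hence the quenched CLT is equivalent to \textup{(H)}.
\item[(c)] There is a league satisfying \textup{(H)} and $\alpha_n=O(1/\sqrt{\log\log n})$ in which the quenched CLT fails.
\item[(d)] There is a league satisfying \textup{(H)} and $\bar\alpha_n=O(1/\log\log n)$ in which even the quenched median CLT fails.
\end{itemize}
\end{thm}

If $\sum\alpha_n<\infty$, then (H) holds with $\kappa^2=\E[h(\bx_1)^2]+2\sum_{k\ge1}\E[h(\bx_1)h(\bx_{1+k})]$, by Ibragimov's theorem for bounded sequences \cite[Theorem 18.5.4]{IL71}. Then $\tau^2+\kappa^2$ is the quantity $\rho(s)^2$ of \cite{BC22}, and we recover \cite[Theorem 1.4]{BC22}.

The construction used for (c) also settles \cite[Conjecture 1.9]{BC22}. Let now all the initial strengths, including that of $T_0$, be i.i.d. Let $\bm W_n^i$ be the number of wins of $T_i$.

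\begin{thm}[The whole ranking]\label{thm:rank}
If $n\alpha_n\to0$, then for almost every $\vec s$ and every choice of calendars,
\begin{equation}\label{eq:rank}
\max_{0\le i<2n}\Big|\frac{\bm W^i_n}{2n}-\ell(s_i)\Big|\xrightarrow{P}0\qquad\text{under }\P_{\vec s}.
\end{equation}
There is a league with $f$ continuous, $\mu$ uniform on $[0,1]$ and $\alpha_n\le2/n$ in which \eqref{eq:rank} fails for almost every $\vec s$ and every choice of calendars.
\end{thm}

The conjecture asserts, for continuous $f$ and under weak mixing, that the rescaled scores sorted by initial strength converge as a process to $\ell\circ H_\mu^{-1}$, where $H_\mu^{-1}$ is the quantile function of $\mu$. When $n\alpha_n\to0$, \eqref{eq:rank} gives this limit uniformly on each closed subinterval of $(0,1)$ consisting of continuity points of $H_\mu^{-1}$. In the counterexample the proposed limit is continuous, so the conjecture fails in both the uniform and the Skorokhod topology.

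\subsubsection{A general criterion and its relation to earlier work}

For $\bm S_n$ we define the quenched CLT and the quenched median CLT as above, with normalization $\sqrt n$. The \emph{averaged CLT} is the convergence in distribution of $\bm S_n(\bm s)/\sqrt n$ to a centered Gaussian law.

\begin{thm}\label{thm:gen}
Let $g\in L^1(\nu\otimes\mu)$.
\begin{itemize}
\item[(a)] The averaged CLT holds if and only if $\tau<\infty$ and \textup{(H)} holds. The quenched CLT holds if and only if, in addition, \textup{(I)} holds.
\item[(b)] If $\tau<\infty$, the quenched median CLT holds if and only if \textup{(H$^\circ$)} and \textup{(I$^\circ$)} hold.
\end{itemize}
In all cases the limiting variance is $\tau^2+\kappa^2$.
\end{thm}

The closest result is \cite[Theorem 1.6]{BC22}, a sufficient condition requiring bounded $g$ and $\sum\alpha_n<\infty$. One can also fix the environment and apply a CLT for non-stationary sequences, such as those of \cite{Rio97,MPU19,Haf21}. This again gives only sufficient conditions, through quantitative assumptions on the dependence.

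A second related line of work concerns sums with random coefficients, that is, $g(x,y)=xy$ with centered coefficients $y$. It goes back to Sudakov \cite{Sud78} and von Weizs\"acker \cite{vW97}; see the monograph \cite{BCG23}. In particular, Bobkov \cite{Bob03} derived from a concentration inequality a CLT for almost every choice of signs in front of orthonormal variables. For sums of this type, orthonormality gives $I_n(\eps)\ge\eps^3n$, while (I) already holds when $I_n(\eps)/\log\log n\to\infty$.

Passing from an averaged to a quenched theorem by concentration along a geometric sequence of times is a known strategy; see \cite{BS02}. We obtain concentration from Marton's sequential coupling \cite{Mar96}, and we keep track of the drift that the coupling creates. That drift is $\bm D_n(v)$, which is why the resulting condition is also necessary. Theorem~\ref{thm:mix}(a) needs a further observation: at most dyadic scales, stationarity alone makes $\bm D_n(v)$ predictable from the distant future, and mixing then forces it to be nearly constant.

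\subsection{Two examples}

\begin{exmp}
Let $\bx$ be a stationary, irreducible, aperiodic Markov chain on a countable set. Then $\alpha_n\to0$, so the quenched median CLT is equivalent to (H$^\circ$). For instance, it holds if the chain is reversible and $\E[\bm H_n^2]=O(n)$, since (H) is then the Kipnis--Varadhan theorem \cite{KV86}.
\end{exmp}

\begin{exmp}[Steady and erratic days]\label{ex:erratic}
Take $f(x,y)=x/(x+y)$ with $f(0,0)=1/2$, $s=1$, and $\mu$ uniform on $\{1/2,2\}$. Let $\bm\eta$ be any stationary ergodic $\{0,1\}$-valued process, with mean $p$. Set $\bx_j=2^{\bm\eta_j\bm e_j}$, where the $\bm e_j$ are i.i.d.\ uniform signs independent of $\bm\eta$.

Since $\nu$ is invariant under $x\mapsto1/x$, we have $F_1(1/x,1/y)=1-F_1(x,y)$. Hence $h(1/x)=-h(x)$ and $h(\bx_j)=h(2)\bm\eta_j\bm e_j$. Conditioning on $\bm\eta$ shows that (H) holds, however long the memory of $\bm\eta$ is.

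Let $\chi(2)=1$, $\chi(1/2)=-1$ and $J(x)=F_1(x,2)-F_1(x,1/2)$. Then $r(x,y)=\frac12(J(x)-\E[J(\bm V)])\chi(y)$. Moreover $J(1/2)=J(2)$, and
\[
J(2)-J(1)=2F_1(1,\tfrac12)-F_1(2,\tfrac12)-\tfrac12=\frac{1-p}{30}+\frac p{45}.
\]
Therefore
\begin{equation}\label{eq:erratic}
r(\bx_j,y)=c\,(\bm\eta_j-p)\chi(y)\qquad\text{for some }c>0.
\end{equation}
\end{exmp}

\subsection{Open problems}

We do not treat the score as a process in time. It would be interesting to know whether (I) also suffices to pass from the averaged to the quenched invariance principle. The joint fluctuations of a growing number of teams, for a general calendar, are also left open.

\section{Proof of the criteria}

In Sections~\ref{s:conc}--\ref{s:nec} we assume only that $\bx$ is stationary and that $\tau<\infty$. We always write $N=2^k$. The symbols $\E_\xi$ and $\|\cdot\|_\xi$ denote the expectation and the $L^2$ norm with respect to $\bx$ alone.

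Let $a(y)=\|r(\bx_1,y)\|_\xi$, so that $\int a^2d\mu=\tau^2$. After changing $r$ on a null set, $a$ is finite everywhere. By the Cauchy--Schwarz inequality, for any functions $v_j\in L^2(\mu)$,
\begin{equation}\label{eq:trivial}
\|\bm D_n(v)\|_\xi\le\tau\sqrt n\,\|v\|.
\end{equation}
In particular $I_n(\eps)>0$.

Suppose that $(1+v)\mu$ is a probability measure, and let $(\bm y,\bm y')$ be a maximal coupling of $(1+v)\mu$ and $\mu$. On the event $\{\bm y\ne\bm y'\}$ the two variables have the sub-probability laws $v^+\mu$ and $v^-\mu$. Hence, for any measurable family $X(y)$ of square-integrable functions of $\bx$,
\begin{equation}\label{eq:coupling}
\E\|X(\bm y)-X(\bm y')\|_\xi^2\le2\int\|X(y)\|_\xi^2\,|v(y)|\,d\mu(y).
\end{equation}

\subsection{Concentration of the quenched laws}\label{s:conc}

Add to $\R_+$ a point $\partial$ of $\mu$-measure zero, with $r(\cdot,\partial)=0$. On environments, consider the pseudo-distance
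\[
d_k(\vec s,\vec t\,)=\max_{n\le N}\E_\xi\Big[1\wedge\frac{|\bm R_n(\vec s)-\bm R_n(\vec t\,)|}{\sqrt N}\Big].
\]

\begin{prop}\label{prop:conc}
Assume \textup{(I)}. For each $k$, let $\Psi_k$ be a measurable function of the environment that is $1$-Lipschitz for $d_k$. Then $\Psi_k(\bm s)-\E[\Psi_k(\bm s)]\to0$ almost surely.
\end{prop}

\begin{proof}
We may assume $\tau>0$.

\emph{Step 1: truncation.} Set
\[
u_k=N\int\min\Big\{\frac a{\sqrt N},\Big(\frac a{\sqrt N}\Big)^3\Big\}d\mu,\qquad b_k=u_k^{1/4}\sqrt N.
\]
Since $\sum_k\min\{2^{k/2}/a,\,a/2^{k/2}\}\le7$ for every $a>0$, we have $\sum_ku_k\le7\tau^2$. Take $k$ so large that $u_k<1$. By Markov's inequality, $N\mu(a>b_k)\le u_k^{1/4}$. So the probability that $a(\bm s_j)>b_k$ for at least four indices $j\le N$ is at most $u_k$.

Let $\pi_k$ be the map that replaces by $\partial$ each coordinate with $a(s_j)>b_k$. By the Borel--Cantelli lemma, almost surely for large $k$,
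\[
d_k(\bm s,\pi_k\bm s)\le3\max_{j\le N}a(\bm s_j)/\sqrt N .
\]
The right-hand side tends to $0$ almost surely, because $a\in L^2(\mu)$. As $d_k\le1$, the left-hand side also tends to $0$ in mean. It is therefore enough to prove the proposition for $\Psi_k\circ\pi_k$.

\emph{Step 2: coupling.} Fix $\eps\in(0,1)$ and put $p_k=\max\{u_k,e^{-\eps I_N(\eps)}\}$. Multiplying $v$ by $\sqrt\eps$ shows that $I_N(\eps^{3/2})\le\eps I_N(\eps)$. Hence $\sum p_k<\infty$ by (I).

We claim that the following holds for all large $k$. For every $A\subset\R_+^N$ with $\mu^N(A)\ge p_k$, there is a coupling of $\bm t\sim\mu^N(\cdot\mid A)$ and $\bm s\sim\mu^N$ such that
\begin{equation}\label{eq:claim}
\E[d_k(\pi_k\bm t,\pi_k\bm s)]\le6\eps.
\end{equation}

Let $L=-\log\mu^N(A)$, so that $L\le\min\{\log(1/u_k),\,\eps I_N(\eps)\}$. Write $(1+\bm v_j)\mu$ for the conditional law of $\bm t_j$ given $\bm t_1,\dots,\bm t_{j-1}$. We build the pairs $(\bm t_j,\bm s_j)$ successively, independently of $\bx$: given the previous pairs, we use a maximal coupling of $(1+\bm v_j)\mu$ and $\mu$. The chain rule for relative entropy gives
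\[
\E\sum_{j\le N}\int\phi(\bm v_j)\,d\mu=L,\qquad\text{where }\phi(x)=(1+x)\log(1+x)-x.
\]
We have $\phi(x)\ge x^2/3$ on $[-1,1]$ and $\phi(x)\ge x/3$ on $[1,\infty)$. Thus $\bm v_j'=\bm v_j\1_{\bm v_j\le1}$ and $\bm v_j''=\bm v_j\1_{\bm v_j>1}$ satisfy
\begin{equation}\label{eq:entropy}
\E\|\bm v'\|^2\le3L,\qquad \E\sum_{j\le N}\int\bm v_j''\,d\mu\le3L.
\end{equation}

Let $X_j(y)=r(\bx_j,y)\1_{a(y)\le b_k}$. Define $\bm M_n$ by
\begin{equation}\label{eq:decomp}
\bm R_n(\pi_k\bm t)-\bm R_n(\pi_k\bm s)=\bm M_n+\sum_{j\le n}\int X_j\bm v_j''\,d\mu+\sum_{j\le n}\int X_j\bm v_j'\,d\mu .
\end{equation}
For fixed $\bx$, the process $\bm M_n$ is a martingale. By Doob's inequality, \eqref{eq:coupling}, the Cauchy--Schwarz inequality and \eqref{eq:entropy},
\[
\E\max_{n\le N}\bm M_n^2\le8\,\E\sum_{j\le N}\int_{a\le b_k}a^2|\bm v_j|\,d\mu\le8\big(b_k\tau\sqrt{3NL}+3b_k^2L\big).
\]
The maximum over $n$ of the absolute value of the second term in \eqref{eq:decomp} has expectation at most $3b_kL$. Since $u_k^{1/4}\log(1/u_k)\to0$, these two terms contribute $o(1)$ to \eqref{eq:claim}, uniformly in $A$.

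The last term in \eqref{eq:decomp} equals $\bm D_N(\bm w)$, where $\bm w_j=\bm v_j'\1_{a\le b_k}\1_{j\le n}$. The tuple $\bm w$ does not depend on $\bx$, takes values in $[-1,1]$, and satisfies $\|\bm w\|\le\|\bm v'\|$. On the event $\{\|\bm v'\|^2<I_N(\eps)\}$, the definition of $I_N(\eps)$ therefore gives
\[
\E_\xi\big[1\wedge|\bm D_N(\bm w)|/\sqrt N\big]\le2\eps\qquad\text{for every }n\le N.
\]
The complementary event has probability at most $3L/I_N(\eps)\le3\eps$. This proves \eqref{eq:claim}.

\emph{Step 3: conclusion.} Let $A$ be the set where $\Psi_k\circ\pi_k$ exceeds its mean by more than $6\eps$. It depends only on the first $N$ coordinates. By the Lipschitz property, no coupling can satisfy \eqref{eq:claim} for this $A$. Hence $\mu^N(A)<p_k$ for large $k$. The same applies to $-\Psi_k$. We conclude by the Borel--Cantelli lemma, since $\eps$ is arbitrary.
\end{proof}

\subsection{Sufficiency of the series condition}

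\begin{prop}\label{prop:suff}
The averaged CLT and \textup{(I)} imply the quenched CLT, with the same variance.
\end{prop}

\begin{proof}
Let $\gamma^2$ be the averaged variance. Since $\E[\bm R_n(\bm s)^2]=n\tau^2$, the sequence $\bm H_n/\sqrt n$ is tight. Thus
\[
\omega(\beta):=\sup_n\E\big[1\wedge\beta|\bm H_n|/\sqrt n\big]\longrightarrow0\qquad\text{as }\beta\to0.
\]
Let $\psi$ satisfy $|\psi(x)-\psi(y)|\le\frac12(1\wedge|x-y|)$, and set $\Phi_n(\vec s)=\E_\xi[\psi((\bm H_n+\bm R_n(\vec s))/\sqrt n)]$. For $N/2\le n\le N$, the function $\Phi_n$ is $1$-Lipschitz for $d_k$.

Fix a power of two $M\ge4$ and an integer $i\in[M/2,M)$. For $N\ge M$, put
\[
m=iN/M,\qquad \beta=\sqrt{2/M},\qquad\Psi_k=\max_{m\le n\le m+N/M}\Phi_n.
\]
For $n$ in this range we have $n-m\le\beta^2m$, and so
\[
\Big|\frac{\bm S_n}{\sqrt n}-\frac{\bm S_m}{\sqrt m}\Big|\le\frac{|\bm S_n-\bm S_m|}{\sqrt m}+\beta\frac{|\bm S_m|}{\sqrt m}.
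\]
Split $\bm S=\bm H+\bm R$ on the right-hand side. By stationarity, the terms in $\bm H$ contribute at most $2\omega(\beta)$ to $|\Phi_n-\Phi_m|$, for every $n$ and $\vec s$. For fixed $\bx$, the process $\bm R_n(\bm s)$ is a martingale. By Doob's inequality, the maximum over $n$ of the terms in $\bm R$ has expectation at most $3\tau\beta$. Hence
\[
\E[\Psi_k(\bm s)]\le\E[\Phi_m(\bm s)]+2\omega(\beta)+3\tau\beta.
\]
Apply Proposition~\ref{prop:conc} for each of the finitely many $i$, and then let $M\to\infty$. We obtain $\limsup_n\Phi_n(\bm s)\le\E[\psi(\Nor(0,\gamma^2))]$ almost surely. It remains to use this for $\pm\psi$, with $\psi$ in a countable convergence-determining family.
\end{proof}

\subsection{Necessity of the series condition}\label{s:nec}

\begin{prop}\label{prop:nec}
The quenched CLT implies \textup{(I)}.
\end{prop}

\begin{proof}
Suppose that the quenched CLT holds with variance $\gamma^2$, and that the series in (I) diverges for some $\eps$.

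We first show that there is $\delta>0$ for which no random variables $\bm X^0,\bm X^+,\bm X^-,\bm Z$ have all of the following properties:
\begin{itemize}
\item the laws of $\bm X^0,\bm X^+,\bm X^-$ are within L\'evy distance $\delta$ of $\Nor(0,\gamma^2)$;
\item $\|\bm X^\pm-\bm X^0\mp\bm Z\|_2\le\delta$ for both signs;
\item $\P(|\bm Z|\ge\eps/3)\ge\eps$.
\end{itemize}
Otherwise, let $\delta\to0$ and take a subsequential weak limit. We get a pair $(\bm X,\bm Z)$ such that $\bm X$, $\bm X+\bm Z$ and $\bm X-\bm Z$ all have law $\Nor(0,\gamma^2)$, and $\P(|\bm Z|\ge\eps/3)\ge\eps$. The parallelogram identity gives $\E[\bm Z^2]=0$, a contradiction.

Let $B_k$ be the set of $\vec s$ for which the law of $\bm S_{2N}(\vec s)/\sqrt{2N}$ is at L\'evy distance more than $\delta$ from $\Nor(0,\gamma^2)$. The series still diverges when restricted to $\mathcal K=\{k:I_N(\eps)\le k\}$. For $k\in\mathcal K$, choose $v$ with
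\[
\|v\|^2\le I_N(\eps)+1,\qquad\P\big(|\bm D_N(v)|>\eps\sqrt N\big)>\eps.
\]
Put $w_j=\frac12(v_j-\int v_j\,d\mu)$, so that $|w_j|\le1$ and $\|w\|\le\|v\|$.

Fix arbitrary $s_1,\dots,s_N$, and extend them in three ways $\bm s^0,\bm s^+,\bm s^-$. Independently for each $j\in[N]$, take $\bm s^0_{N+j}\sim\mu$ and $\bm s^\pm_{N+j}\sim(1\pm w_j)\mu$, with each of the last two maximally coupled to the first. Write
\[
\bm S_{2N}(\bm s^\pm)-\bm S_{2N}(\bm s^0)=\pm\sqrt{2N}\,\bm Z+\bm M^\pm,\qquad
\bm Z=\frac1{\sqrt{2N}}\sum_{j\le N}\int r(\bx_{N+j},y)w_j(y)\,d\mu(y).
\]
By stationarity, $\bm Z$ has the law of $\bm D_N(v)/\sqrt{8N}$. Hence $\P(|\bm Z|\ge\eps/3)\ge\eps$. For fixed $\bx$, the variable $\bm M^\pm$ is a sum of independent centered terms. So \eqref{eq:coupling} gives, for every $b>0$,
\[
\E\|\bm M^\pm\|_\xi^2\le2\sum_{j\le N}\int a^2|w_j|\,d\mu\le2N\int_{a>b}a^2d\mu+2b^2\sqrt{N(k+1)}.
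\]
Thus $\E\|\bm M^\pm\|_\xi^2=o(N)$, uniformly in $s_1,\dots,s_N$. For large $k\in\mathcal K$, with probability at least $3/4$ both norms $\|\bm M^\pm\|_\xi$ are at most $\delta\sqrt{2N}$. By the choice of $\delta$, one of the three environments then lies in $B_k$.

It follows that the law $Q$ of one of the three environments satisfies $Q(B_k)\ge1/4$. The density of $Q$ with respect to the law of $\bm s^0$ has second moment at most $\prod_j(1+\int w_j^2d\mu)\le e^{\|w\|^2}$. By the Cauchy--Schwarz inequality,
\[
\P(\bm s\in B_k\mid\bm s_1,\dots,\bm s_{2^k})\ge\tfrac1{16}\,e^{-I_{2^k}(\eps)-1}\qquad\text{for large }k\in\mathcal K.
\]
The set $B_k$ depends only on the first $2^{k+1}$ coordinates. By L\'evy's conditional Borel--Cantelli lemma, almost surely $\bm s\in B_k$ infinitely often. This contradicts the quenched CLT.
\end{proof}

\subsection{Proof of Theorems \ref{thm:gen} and \ref{thm:league}}

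\begin{lem}\label{lem:avg}
Let $\bx$ be stationary and $\tau<\infty$. Suppose that
\begin{equation}\label{eq:var}
\frac1n\sum_{j=1}^n\int r(\bx_j,y)^2d\mu(y)\to\tau^2\quad\text{almost surely}.
\end{equation}
Then the averaged CLT is equivalent to \textup{(H)}, and its variance is $\tau^2+\kappa^2$.
\end{lem}

\begin{proof}
Given $\bx$, the variables $r(\bx_j,\bm s_j)$ are independent and centered. Birkhoff's theorem, applied to $\int r^2\1_{|r|>K}\,d\mu$ for $K\in\N$, shows that they satisfy Lindeberg's condition almost surely. Hence $\E[e^{it\bm R_n(\bm s)/\sqrt n}\mid\bx]\to e^{-t^2\tau^2/2}$ almost surely, and
\[
\E\big[e^{it\bm S_n(\bm s)/\sqrt n}\big]=e^{-t^2\tau^2/2}\,\E\big[e^{it\bm H_n/\sqrt n}\big]+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}(a)]
If $\tau<\infty$, then \eqref{eq:var} holds by ergodicity. Also, the quenched CLT implies the averaged one. In view of Lemma~\ref{lem:avg} and Propositions~\ref{prop:suff} and~\ref{prop:nec}, it remains to prove that the averaged CLT forces $\tau<\infty$.

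Let $\bm s'$ be an independent copy of $\bm s$, and set $\bm\Delta_j=r(\bx_j,\bm s_j)-r(\bx_j,\bm s_j')$. Then $n^{-1/2}\sum_{j\le n}\bm\Delta_j=(\bm S_n(\bm s)-\bm S_n(\bm s'))/\sqrt n$ is tight. The law of $(\bm\Delta_j)$ does not change when its terms are multiplied by independent uniform signs. The Paley--Zygmund inequality for these signs gives
\[
\P\Big(\big(\textstyle\sum_{j\le n}\bm\Delta_j\big)^2\ge\frac12\sum_{j\le n}\bm\Delta_j^2\Big)\ge\frac1{12}.
\]
So $n^{-1}\sum_{j\le n}\bm\Delta_j^2$ cannot tend to infinity almost surely. The sequence $(\bm\Delta_j)$ is ergodic, being a factor of the product of an ergodic and an i.i.d.\ sequence. Hence $\E[\bm\Delta_1^2]<\infty$. Since $r(\bx_1,\bm s_1)=\E[\bm\Delta_1\mid\bx_1,\bm s_1]$, we get $\tau<\infty$.
\end{proof}

For the median versions we use the following fact. If $\bm X_n'$ is an independent copy of $\bm X_n$, then
\begin{equation}\label{eq:cramer}
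\bm X_n-\operatorname{med}\bm X_n\xrightarrow{d}\Nor(0,\gamma^2)\quad\Longleftrightarrow\quad\bm X_n-\bm X_n'\xrightarrow{d}\Nor(0,2\gamma^2).
\end{equation}
The direct implication is clear. Conversely, the symmetrization inequality makes $\bm X_n-\operatorname{med}\bm X_n$ tight. By Cram\'er's decomposition theorem, each limit point is Gaussian with variance $\gamma^2$. It has median $0$, so it is centered.

Let $\bx'$ be an independent copy of $\bx$. Here and in the next section we use the stationary sequence
\begin{equation}\label{eq:K}
\bm K_j=\int r(\bx_j,y)\,r(\bx_j',y)\,d\mu(y),\qquad\text{for which }\E[\bm K_j^2]\le\tau^4.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gen}(b)]
Consider the doubled process $(\bx_j,\bx_j')$ and the function $g(x,y)-g(x',y)$. By \eqref{eq:cramer}, the quenched CLT, (H) and (I) for the doubled model are, respectively, the quenched median CLT, (H$^\circ$) and (I$^\circ$) for the original one. All variances are doubled.

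The doubled process is stationary, so Propositions~\ref{prop:suff} and~\ref{prop:nec} apply to it. It need not be ergodic. To finish with Lemma~\ref{lem:avg}, it suffices to check that (I$^\circ$) implies \eqref{eq:var} for the doubled model. This amounts to showing that the Birkhoff limit $\bar K(\bx,\bx')$ of $n^{-1}\sum_{j\le n}\bm K_j$ vanishes.

Suppose that it does not. Since $\E[\bar K\mid\bx']=0$, we can fix a realization $x=(x_j)$ of $\bx'$ with three properties:
\begin{itemize}
\item the convergence to $\bar K(\bx,x)$ holds for almost every $\bx$;
\item $\bar K(\bx,x)$ is not almost surely constant;
\item for each integer $K\ge0$, the averages of $\int r(x_j,y)^2\1_{|r(x_j,y)|>K}\,d\mu(y)$ converge to $\int r^2\1_{|r|>K}\,d(\nu\otimes\mu)$.
\end{itemize}
Take $v_j=n^{-1/2}r(x_j,\cdot)\1_{|r(x_j,\cdot)|\le\sqrt n}$. Then $\|v\|$ stays bounded. By \eqref{eq:trivial} the truncation is negligible, so $\bm D_n(v)/\sqrt n\to\bar K(\bx,x)$ in probability. The limit is not constant, so $I_n^\circ(\eps)$ is bounded for large $n$ when $\eps$ is small. This contradicts (I$^\circ$).
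\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:league}]
We use the conditioning argument of \cite[Section 3]{BC22}. Let $m=2n-1$ and $\bx=\bx^0$. Under $\P_{\vec s}$ and given $\bx$, the results of $T_0$ are independent Bernoulli variables with parameters $\bm F_j=F_s(\bx_j,s_j)$. Hence
\[
\E_{\vec s}\Big[e^{it(\bm W_n(s)-\sum_{j\le m}\bm F_j)/\sqrt m}\,\Big|\,\bx\Big]=\exp\Big(-\frac{t^2}{2m}\sum_{j\le m}\bm F_j(1-\bm F_j)+O(m^{-1/2})\Big).
\]
By the theorems of Birkhoff and Fubini, for almost every $\vec s$ we have $m^{-1}\sum_{j\le m}\bm F_j(1-\bm F_j)\to\sigma(s)^2$ almost surely. For such $\vec s$ and all $t$,
\[
\E_{\vec s}\Big[e^{it(\bm W_n(s)-\E_{\vec s}[\bm W_n(s)])/\sqrt m}\Big]=e^{-t^2\sigma(s)^2/2}\,\E_\xi\Big[e^{it\bm S_m(\vec s)/\sqrt m}\Big]+o(1).
\]
The increments of $\bm S_m$ are bounded, so the restriction to odd $m$ does not matter. Thus the quenched CLTs for $\bm W_n(s)$ and for $\bm S_n$ are equivalent, with variances differing by $\sigma(s)^2$. Taking moduli and using \eqref{eq:cramer} gives the same for the median versions. Now apply Theorem~\ref{thm:gen}.
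\end{proof}

\section{Proof of the optimal mixing assumptions}

We shall use the covariance inequality \cite[Theorem 17.2.1]{IL71}: if $\bm X$ and $\bm Y$ are measurable with respect to two $\sigma$-algebras with mixing coefficient $\alpha$, then
\begin{equation}\label{eq:cov}
|\operatorname{Cov}(\bm X,\bm Y)|\le4\alpha\|\bm X\|_\infty\|\bm Y\|_\infty.
\end{equation}
The proof of part (a) below works for every $g$ with $\tau<\infty$, and that of part (b) for every bounded $g$.

\begin{proof}[Proof of Theorem~\ref{thm:mix}(a)]
\emph{Step 1: a square-summable sequence.} With $\bm K_j$ as in \eqref{eq:K} and $N=2^k$, set
\[
\delta_k=\Big\|\frac1N\sum_{j=1}^N(\bm K_j-\bm K_{j+2N})\Big\|_2 .
\]
Let $\lambda$ be the spectral measure of $(\bm K_j)$ on $[-\pi,\pi]$. Then
\[
\delta_k^2=\int|1-e^{2iN\theta}|^2\,\Big|\frac1N\sum_{j=1}^Ne^{ij\theta}\Big|^2d\lambda(\theta)\le4\int\min\Big\{N^2\theta^2,\frac{\pi^2}{N^2\theta^2}\Big\}d\lambda(\theta).
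\]
The sum over $k$ of the last integrand is bounded uniformly in $\theta$. Hence $\sum_k\delta_k^2<\infty$.

\emph{Step 2: prediction from the future.} Fix $v$, and set
\[
\bm X=\bm D_N(v)/\sqrt N,\qquad\bm Y=\E[\bm X\mid\bx_j,\ j>2N],\qquad\bm G=\bm X-\bm Y.
\]
Let $\bm G'$ be the same function of $\bx'$ as $\bm G$ is of $\bx$. By Fubini's theorem,
\[
\int\big(\E[\bm G\,r(\bx_j,y)]\big)^2d\mu(y)=\E[\bm G\bm G'\bm K_j].
\]
This vanishes for $j>2N$, by the definition of $\bm G$. Therefore
\begin{align*}
\|\bm G\|_2^2=\E[\bm G\bm X]&=\frac1{\sqrt N}\sum_{j\le N}\int\E[\bm G\,r(\bx_j,y)]\,v_j(y)\,d\mu(y)\\
&\le\|v\|\Big(\E\Big[\bm G\bm G'\,\frac1N\sum_{j\le N}(\bm K_j-\bm K_{j+2N})\Big]\Big)^{1/2}\le\|v\|\,\|\bm G\|_2\sqrt{\delta_k}.
\end{align*}
So $\|\bm X-\bm Y\|_2^2\le\delta_k\|v\|^2$.

\emph{Step 3: mixing.} Let $m$ be a median of $\bm Y$. The variable $\bm X$ depends on times at most $N$, and $\bm Y$ on times after $2N$. Hence
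\[
\tfrac12\P(\bm X>m+\eps/2)\le\P(\bm X>m+\eps/2,\ \bm Y\le m)+\alpha_N\le\P(\bm X-\bm Y>\eps/2)+\alpha_N,
\]
and similarly for the lower tail. For an independent copy $\bm X'$ of $\bm X$ we obtain
\[
\P(|\bm X-\bm X'|>\eps)\le2\,\P(|\bm X-m|>\eps/2)\le16\,\eps^{-2}\delta_k\|v\|^2+8\alpha_N.
\]
As soon as $\alpha_N\le\eps/16$, this gives $I_N^\circ(\eps)\ge\eps^3/(32\delta_k)$. Since $e^{-x}\le2/x^2$ for $x>0$, (I$^\circ$) follows from Step 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}(b)]
Let $B=\|r\|_\infty$ and $\bm Y_j=\int r(\bx_j,y)v_j(y)\,d\mu(y)$. The variable $\bm Y_j$ is centered and bounded by $B\|v_j\|_{L^2(\mu)}$. We show that, under either hypothesis and uniformly in $v$,
\begin{equation}\label{eq:L1}
\E|\bm D_n(v)|\le\|v\|\cdot o\big(\sqrt{n/\log\log n}\big).
\end{equation}
By Markov's inequality this gives $I_{2^k}(\eps)/\log k\to\infty$, and hence (I).

Under the second hypothesis, \eqref{eq:cov} yields $\E[\bm D_n(v)^2]\le B^2\|v\|^2(1+8\sum_{m\le n}\bar\alpha_m)$, which implies \eqref{eq:L1}.

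Under the first, let $q=\lceil\sqrt n\rceil$ and $\bm Y_j^*=\E[\bm Y_j\mid\bx_i,\ i\le j-q]$, with $\bm Y_j^*=0$ for $j\le q$. By \eqref{eq:cov},
\[
\E|\bm Y_j^*|=\E[\bm Y_j\operatorname{sign}\bm Y_j^*]\le4B\alpha_q\|v_j\|_{L^2(\mu)}.
\]
The variables $\bm Y_i-\bm Y_i^*$ and $\bm Y_j-\bm Y_j^*$ are orthogonal when $|i-j|\ge q$. Hence $\E|\bm D_n(v)|\le B\|v\|(\sqrt{2q}+4\alpha_q\sqrt n)$, which again implies \eqref{eq:L1}.
\end{proof}

For the counterexamples we use a covering process. Let $(\theta_m)_{m\ge0}$ be convex and strictly decreasing to $0$, with $\theta_0=1$. Let $(\bm L_i)_{i\in\mathbb Z}$ be i.i.d.\ non-negative integers with $\P(\bm L_0>m)=\theta_m-\theta_{m+1}$. Set
\begin{equation}\label{eq:cover}
\bm\eta_j=\prod_{m\ge0}\1_{\bm L_{j-m}\le m}.
\end{equation}
Thus $\bm\eta_j=1$ when $j$ lies in none of the intervals $[i,i+\bm L_i)$. The process is stationary and ergodic, with mean $p=\prod_{m\ge0}\P(\bm L_0\le m)\in(0,1)$.

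The probability that some interval starting at or before $k$ contains $k+n$ is at most $\theta_n$. Outside this event, $(\bm\eta_j)_{j\ge k+n}$ coincides with a function of $(\bm L_i)_{i>k}$. Hence $\alpha_n\le2\theta_n$, both for $\bm\eta$ and for the process $\bx$ built from it in Example~\ref{ex:erratic}.

\begin{proof}[Proof of Theorem~\ref{thm:mix}(c) and (d)]
We use Example~\ref{ex:erratic}, where (H) always holds. Take $v_j=\chi\sqrt{(\log\log n)/n}$. Then $\|v\|^2=\log\log n$, and by \eqref{eq:erratic},
\[
\frac{\bm D_n(v)}{\sqrt n}=c\bm\Lambda_n,\qquad\text{where }\bm\Lambda_n=\frac{\sqrt{\log\log n}}n\sum_{j=1}^n(\bm\eta_j-p).
\]
Note that $\sum_ke^{-\log\log2^k}=\infty$. So (I) fails if $\liminf_n\P(|\bm\Lambda_n|>\delta)>0$ for some $\delta>0$, and (I$^\circ$) fails if $\bm\Lambda_n$ has a non-degenerate limit law. Throughout the proof, $\theta_m=(\log\log(m+e^e))^{-1/2}$. Both $\theta_m$ and $\theta_m^2$ are convex and decreasing.

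(c) Let $\bm\eta$ be given by \eqref{eq:cover}, so that $\alpha_n\le2\theta_n$. Put $q=\lceil n/\sqrt{\log n}\rceil$, and let $\bm\eta_j'$ be the product in \eqref{eq:cover} restricted to $m<q$. Since $\P(\bm L_0>q)\le1/(q\log q)$,
\[
\P(\bm\eta_j\ne\bm\eta_j'\text{ for some }j\in[n])\le n\,\P(\bm L_0>q)+\theta_q\longrightarrow0.
\]
The sequence $\bm\eta'$ is $(q-1)$-dependent, so its average over $[n]$ has variance at most $2q/n=o(\theta_n^2)$. Its mean is
\[
p\prod_{m\ge q}\P(\bm L_0\le m)^{-1}\ge pe^{\theta_q}\ge p(1+\theta_n).
\]
Hence $\P(\bm\Lambda_n>p/2)\to1$. So (I) fails, and Theorem~\ref{thm:league}(a) applies.

(d) Let $(\bm G_j)$ be a centered stationary Gaussian sequence with covariance $\theta_m^2$ at lag $m$. It exists by P\'olya's criterion, and it is ergodic because $\theta_m\to0$. Let $\bm\eta_j=\1_{\bm G_j>0}$. The covariance of $\bm\eta$ at lag $m$ is $\arcsin(\theta_m^2)/(2\pi)$. As $\bm\eta$ is two-valued, it follows that $\bar\alpha_m=O(\theta_m^2)$.

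The sequence $\bm\eta_j-\frac12-\bm G_j/\sqrt{2\pi}$ has covariance $(\arcsin\theta_m^2-\theta_m^2)/(2\pi)=O(\theta_m^6)$. Its average over $[n]$ therefore has variance $O(\theta_n^6)$. The average of $\bm G_j$ over $[n]$ is Gaussian, with variance asymptotic to $\theta_n^2$. Hence $\bm\Lambda_n\xrightarrow{d}\Nor(0,1/(2\pi))$. So (I$^\circ$) fails, and Theorem~\ref{thm:league}(b) applies.
\end{proof}

\begin{rem}\label{rem:pairs}
In \cite{BC22} only the pairs $(\bx_i,\bx_j)$ are assumed stationary. Under that assumption, with $g$ bounded and $\sum\alpha_n<\infty$, our proof that (H) implies the quenched CLT still works. Proposition~\ref{prop:conc} and the bound \eqref{eq:L1} use stationarity only through the equality of the marginals. Chebyshev's inequality controls the increments of $\bm H_n$ in Proposition~\ref{prop:suff}. It also replaces Birkhoff's theorem in Lemma~\ref{lem:avg} and in the proof of Theorem~\ref{thm:league}, where convergence in probability is enough.
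\end{rem}

\section{Proof of the law of large numbers for the whole ranking}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $m=2n-1$ and $G_x(y)=\E[F_x(\bm V,y)]$. Let $o(i,j)$ be the opponent of $T_i$ on day $j$. We start with two facts that need no mixing.

First, given $\bx^i$, the results of $T_i$ are independent with parameters $\bm F^i_j=F_{s_i}(\bx_j^i,s_{o(i,j)})$. Hoeffding's inequality and a union bound give
\begin{equation}\label{eq:hoeff}
\max_i\frac1m\Big|\bm W_n^i-\sum_{j\le m}\bm F_j^i\Big|\xrightarrow{P}0.
\end{equation}
Second, $G_x(y)$ is bounded and monotone in $x$. The usual Glivenko--Cantelli argument shows that, for almost every $\vec s$,
\begin{equation}\label{eq:GC}
\sup_{x\ge0}\Big|\frac1{2n}\sum_{j<2n}G_x(s_j)-\ell(x)\Big|\to0.
\end{equation}
Note that $\sum_j\E_{\vec s}[\bm F^i_j]=\sum_{j\ne i}G_{s_i}(s_j)$.

Assume $n\alpha_n\to0$, and let $\bm Y_j=\bm F_j^i-\E_{\vec s}[\bm F_j^i]$. By \eqref{eq:hoeff} and \eqref{eq:GC}, it suffices to prove that $\P_{\vec s}(|\sum_j\bm Y_j|>\eps m)=o(1/n)$ uniformly in $i$. Fix $K\ge8/\eps$ and cut $[m]$ into $K$ intervals whose lengths differ by at most one. Call an interval bad if the average of $\bm Y_j$ over it exceeds $\eps/2$ in absolute value. By \eqref{eq:cov} and Chebyshev's inequality, each interval is bad with probability $O((\log n)/n)$.

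If $|\sum_j\bm Y_j|>\eps m$, the bad intervals have total length more than $\eps m/2$. There are then at least three of them, and two are not adjacent. This has probability at most
\[
K^2\big(O((\log n)^2/n^2)+\alpha_{\lfloor m/K\rfloor}\big)=o(1/n),
\]
which proves \eqref{eq:rank}.

For the counterexample, take $f(x,y)=e^x/(e^x+e^y)$ and $\mu$ uniform on $[0,1]$. Let $\bx=\bm\eta$ be given by \eqref{eq:cover} with $\theta_m=1/(m+1)$. Then $\alpha_n\le2/n$, and $\ell$ is continuous and strictly increasing. Moreover,
\[
\P(\bx_1=\dots=\bx_{2n}=0)\ge\P(\bm L_i>2n-i\text{ for some }i\le0)\ge1-e^{-\theta_{2n}}.
\]
For almost every $\vec s$, there are $(1+o(1))n$ teams with $s_i\ge1/2$, and their processes are independent. So with probability at least $1-e^{-1/2}+o(1)$, one of these teams has strength $0$ on every day. By \eqref{eq:hoeff} and \eqref{eq:GC}, it wins a proportion $\ell(0)+o(1)$ of its matches, outside an event of vanishing probability. Since $\ell(s_i)\ge\ell(1/2)>\ell(0)$, \eqref{eq:rank} fails.
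\end{proof}

\end{document}
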